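# Optimal induced expanders from topological minors and immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louf and Skerman proved that if a multigraph $G$ has a $\kappa$-expander $H$ with $e(H)\ge\alpha e(G)$ as a topological minor, then for every $\alpha'<\alpha$ it has an induced $\kappa'$-expander with at least $\alpha'e(G)$ edges, for some $\kappa'(\kappa,\alpha,\alpha')>0$. We determine the best $\kappa'$ up to an absolute constant, for all $\kappa\le 1/2$ and all $\alpha'<\alpha$. With $\rho=(\alpha-\alpha')/(1-\alpha')$, it has order $\kappa\rho$ for multigraphs and order $\kappa\min\{\alpha,\sqrt\rho\}$ for simple graphs. The loss of edges can be avoided entirely if the subgraph need not be induced, or if $G$ has bounded degree. The existence results extend to immersions and to bounded-degree minors, and the expanders can be found in polynomial time.

## 1. Introduction

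Graphs are finite and may have loops and parallel edges. A loop contributes 2 to the degree. A graph has *multiplicity at most $t$* if at most $t$ edges join any two vertices and each vertex has at most $t$ loops.

For $S\subseteq V(J)$, let $\operatorname{vol}_J(S)$ be the sum of the degrees in $S$, let $e_J(S)$ be the number of edges inside $S$, and let $\partial_J S$ be the number of edges leaving $S$. We write $e(X,Y)$ for the number of edges between disjoint sets $X,Y$. The subscript is omitted for the host graph $G$, which we assume has an edge. A graph $J$ is a *$\kappa$-expander* if
$$\partial_J S\ \ge\ \kappa\min\{\operatorname{vol}_J(S),\operatorname{vol}_J(V(J)\setminus S)\}\qquad\text{for all }S\subseteq V(J).$$

An *immersion* of $H$ in $G$ maps $V(H)$ injectively into $V(G)$, and maps the edges of $H$ to edge-disjoint paths joining the images of their ends. A loop is mapped to a cycle through the image of its vertex. Every topological minor of $G$ has an immersion in $G$.

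### Previous work

**Theorem (Louf and Skerman [10]).** *For all $\kappa>0$ and $0<\alpha'<\alpha$ there is $\kappa'>0$ with the following property. If a $\kappa$-expander $H$ with $e(H)\ge\alpha e(G)$ is a topological minor of $G$, then $G$ has an induced subgraph with at least $\alpha'e(G)$ edges that is a $\kappa'$-expander.*

Following the constants through their proof gives $\kappa'$ of order $\kappa^6(\alpha-\alpha')^3$ when, say, $\alpha\le1/2$. Their construction repeatedly searches for sparse cuts. The theorem is used for high-genus maps in [9, 8] and is cited in recent work on property testing [11]. I know of no later strengthening of it.

Other criteria for large induced expanders use local sparsity [7], well-mixing vertices [5], or the total volume covered by poorly expanding sets [8]. In bounded-degree graphs, linear treewidth forces an expander of some linear size [3]. This covers expander minors in such graphs qualitatively, but does not give a size close to $e(H)$.

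The main quantitative tool in this area is expander pruning. Saranurak and Wang [12] show that after deleting $k\le\kappa m/10$ edges from a $\kappa$-expander with $m$ edges, one recovers a $\kappa/6$-expander by removing vertices of total volume at most $8k/\kappa$. For versions of this framework that control the boundary or use general vertex weights, see [6, 1].

### Results

Throughout, $0<\kappa\le1$, $0<\alpha'<\alpha\le1$, and
$$\rho=\frac{\alpha-\alpha'}{1-\alpha'},\qquad\text{so that}\qquad \alpha-\alpha'\le\rho\le\alpha .$$

**Theorem 1.** *Let $c=1/500$. Suppose that $G$ contains a $\kappa$-expander $H$ with $e(H)\ge\alpha e(G)$ as a topological minor, or merely as an immersion.*

* **(a)** *$G$ has a subgraph with at least $e(H)$ edges that is a $c\kappa\alpha$-expander.*
* **(b)** *$G$ has an induced subgraph with at least $\alpha'e(G)$ edges that is a $c\kappa\rho$-expander.*
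* **(c)** *If $G$ is simple, it has an induced subgraph with at least $\alpha'e(G)$ edges that is a $c\kappa\min\{\alpha,\sqrt\rho\}$-expander.*
* **(d)** *If $G$ is simple with maximum degree at most $d$, it has an induced subgraph with at least $e(H)$ edges that is a $c\kappa\min\{\alpha,1/\sqrt d\}$-expander.*

*Parts (c) and (d) also hold for graphs of multiplicity at most $t$, with $1/t$ included in each minimum.*

*If $H$ is instead a minor of $G$ with maximum degree at most $\Delta$, all the conclusions hold with $c/\Delta$ in place of $c$.*

*Given the embedding of $H$ and rational parameters, the subgraphs can be found in deterministic polynomial time.*

**Theorem 2.** *For every $0<\kappa\le1/2$ and every $0<\alpha'<\alpha\le1$, each of (a), (b) and (c) becomes false if $c$ is replaced by a number greater than $200$. This holds already for topological minors, and for arbitrarily large $G$.*

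Section 6 also shows that the factor $1/\Delta$ is necessary, and that the order $1/\sqrt d$ in (d) is optimal for fixed small $\kappa$ and fixed $\alpha<1$. I do not claim that the joint dependence on $\kappa$ and $d$, or on $\kappa$ and $t$, is optimal.

The proof has two stages. First, one minimum cut produces an expanding core, which already gives (b). This stage adapts known ideas: trimming [12], boundary-linkedness [6], and improving a partition by a penalised minimum cut [2]. The number of edges it loses is linear in the expansion obtained.

The second stage is the main new ingredient. It grows the core again, replacing the lost edges of $H$ by *other* edges of $G$. This gives the square root in (c) and removes the loss in (a) and (d).

## 2. Linked edge sets

Let $V=V(G)$ and $F\subseteq E(G)$. Write $\mu(v)$ for the degree of $v$ in the graph $(V,F)$, and put $\mu(X)=\sum_{v\in X}\mu(v)$. Thus $\mu(V)=2|F|$. For a positive integer $L$, call $F$ *$L$-linked* if
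$$\min\{\mu(X),\mu(V\setminus X)\}\le L\,\partial X\qquad\text{for all }X\subseteq V. \tag{1}$$
This is a form of the standard notion of well-linkedness.

**Lemma 3.** *Let $H$ be a $\kappa$-expander and let $L_0=\lceil1/\kappa\rceil+1\le3/\kappa$. If $H$ has an immersion in $G$, then $G$ has an $L_0$-linked set of $e(H)$ edges. If $H$ is a minor of $G$ with maximum degree at most $\Delta$, then $G$ has a $\Delta L_0$-linked set of $e(H)$ edges.*

*Proof.* In the case of an immersion, identify $V(H)$ with its image. For each $g\in E(H)$ choose an edge $f_g$ on its path or cycle $P_g$, and let $F$ be the set of chosen edges.

Let $X\subseteq V$ and $X_H=X\cap V(H)$. By complementing $X$, assume that $X_H$ has at most half the volume of $H$. Edge-disjointness gives $\kappa\operatorname{vol}_H(X_H)\le\partial_HX_H\le\partial X$.

Suppose that $k_g$ edges of $P_g$ leave $X$. The number of ends of $f_g$ in $X$ exceeds the number of ends of $g$ in $X$ by at most $k_g$. Indeed, the two numbers agree if $k_g=0$, the edge $g$ has an end in $X$ if $k_g=1$, and the claim is trivial if $k_g\ge2$. Summing over $g$ gives
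$$\mu(X)\le\operatorname{vol}_H(X_H)+\partial X\le L_0\,\partial X.$$

In the case of a minor, fix disjoint connected branch sets, and let $F$ consist of the edges representing $E(H)$. Given $X$, partition $V(H)$ into $A,B,S$ according as the branch set lies in $X$, avoids $X$, or does neither. Each branch set of the third kind contains an edge leaving $X$, so $\partial X\ge|S|+e_H(A,B)$. By complementing $X$, assume $\operatorname{vol}_H(A)\le\operatorname{vol}_H(B)$. Then
$$\kappa\operatorname{vol}_H(A)\le e_H(A,B)+\Delta|S|\le\Delta\,\partial X.$$
Hence $\mu(X)\le\operatorname{vol}_H(A)+\Delta|S|\le\Delta L_0\,\partial X$. ∎

Since $3\cdot134<500$, Theorem 1 follows from Lemma 3 and the next statement.

**Theorem 4.** *Let $F\subseteq E(G)$ be $L$-linked, with $|F|\ge\alpha e(G)$. Then (a)–(d), including the versions for multiplicity $t$, hold with $|F|$ in place of $e(H)$ and $1/(134L)$ in place of $c\kappa$. Given $F$ and rational parameters, the subgraphs can be found in polynomial time.*

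Linkedness is also necessary for such conclusions, because the edge set of a $\kappa'$-expander subgraph is $\lceil1/\kappa'\rceil$-linked.

In Sections 3–5, fix $F$ as in Theorem 4 and put $q=e(G)-|F|$. Since $q\le(1-\alpha')e(G)$,
$$|F|-\rho q\ \ge\ \alpha'e(G). \tag{2}$$

## 3. The core

**Lemma 5.** *For $0<\eta\le1$ there is a partition $V=U\sqcup Y$ such that:*

1. *$\mu(Y)\le2\eta q$ and $\operatorname{vol}(Y)\le2(1+\eta)q$;*
2. *every $X\subseteq U$ with $\mu(X)\le|F|$ satisfies*
$$e(X,Y)\le3\,e(X,U\setminus X),\qquad \operatorname{vol}(X)\le\frac{4L}{\eta}\,e(X,U\setminus X).$$

*Proof.* Put $w(v)=\deg(v)-\mu(v)\ge0$, so that $w(V)=2q$. Choose $Y\subseteq V$ minimising
$$\Phi(Y)=2L\,\partial Y+\mu(Y)-\eta\,w(Y),$$
and let $U=V\setminus Y$. From $\Phi(Y)\le\Phi(\emptyset)=0$ we get $\mu(Y)\le\eta w(Y)\le2\eta q$. As $\operatorname{vol}(Y)=\mu(Y)+w(Y)$, the first assertion follows.

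Now take $X$ as in the second assertion, and put $a=e(X,U\setminus X)$ and $b=e(X,Y)$. By (1), $\mu(X)\le L(a+b)$. Since $\partial(Y\cup X)-\partial Y=a-b$, the inequality $\Phi(Y\cup X)\ge\Phi(Y)$ gives
$$0\le\eta\,w(X)\le2L(a-b)+\mu(X)\le L(3a-b).$$
Thus $b\le3a$, and
$$\eta\operatorname{vol}(X)\le\eta\,w(X)+\mu(X)\le L(3a-b)+L(a+b)=4La.\qquad∎$$

**Proof of Theorem 4(b).** Apply Lemma 5 with $\eta=\rho/2$. In every bipartition of $U$, one side has $\mu$-weight at most $|F|$. So $G[U]$ is a $\rho/(8L)$-expander. It has at least $|F|-\mu(Y)\ge|F|-\rho q$ edges, and (2) applies. ∎

## 4. Growing the core

In this section and the next, $U$ and $Y$ are given by Lemma 5 with $\eta=\alpha/2$. Hence
$$\mu(Y)\le\alpha q\le|F|,\qquad\operatorname{vol}(Y)\le3q. \tag{3}$$
In particular $U\neq\emptyset$. Call an edge *outer* if it has an end in $Y$. Let $F_Y$ be the set of outer edges of $F$, so that $e(U)\ge|F|-|F_Y|$.

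**Lemma 6.** *There are a linear order on $Y$ and paths $P(f,v)$, one for each $f\in F_Y$ and each end $v\in Y$ of $f$, with the following properties.*

* *$P(f,v)$ starts in $U$, then runs through $Y$ in increasing order, and ends at $v$.*
* *Each edge of $G$ lies on at most $L$ of these paths.*

*Proof.* Contract $U$ to a source and discard loops. Give each remaining edge capacity $L$ in each direction. Join each $v\in Y$ to a new sink by an arc of capacity $\mu(v)$.

By (1) and (3), every $Z\subseteq Y$ satisfies $\mu(Z)\le L\,\partial Z$. The cut with $Z$ on the sink side therefore has capacity $L\,\partial Z+\mu(Y\setminus Z)\ge\mu(Y)$. By the max-flow min-cut theorem, some integral flow saturates all the sink arcs.

Cancel flow around directed cycles, including opposite flows on a single edge. Order $Y$ topologically with respect to the resulting acyclic flow, and decompose the flow into unit paths. Exactly $\mu(v)$ of them reach the sink from $v$. Assign distinct ones to the edges of $F$ at $v$. ∎

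Let $J$ be a subgraph of $G$ containing $G[U]$. A *route* for an outer edge $g$ of $J$ is a connected subgraph of $J$ that consists of outer edges, contains $g$, and contains a vertex of $U$.

**Lemma 7.** *Suppose that each outer edge of $J$ has been given a route, and that each edge lies in at most $K$ of these routes, where $K\ge1$. Then $J$ is an $(8L/\alpha+7K)^{-1}$-expander.*

*Proof.* Let $S\subseteq V(J)$ and $X=S\cap U$. By complementing $S$, assume $\mu(X)\le|F|$. Put $k=\partial_JS$ and $a=e(X,U\setminus X)\le k$.

Consider an outer edge of $J$ inside $S$. If its route does not stay inside $S$, the route contains one of the $k-a$ outer edges of $J$ leaving $S$. Otherwise it contains an edge from $X$ to $Y$, and by Lemma 5 there are at most $3a$ of those. So at most $K(k+2a)\le3Kk$ outer edges of $J$ lie inside $S$.

Lemma 5 also gives $2e(X)\le\operatorname{vol}(X)\le(8L/\alpha)k$. Therefore
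$$\operatorname{vol}_J(S)\le2e(X)+6Kk+k\le(8L/\alpha+7K)\,k.\qquad∎$$

The *last end* of $f\in F_Y$ is its largest end in $Y$, in the order of Lemma 6.

**Proof of Theorem 4(a).** For $f\in F_Y$ with last end $v$, let $W_f$ be the trail formed by $P(f,v)$, followed by $f$ if $f$ is not already on that path.

Consider injective maps $g:F_Y\to E(G)$ with $g(f)\in E(W_f)$ for all $f$. The identity is one such map. While some edge preceding some $g(f)$ on $W_f$ is outside the image of $g$, move $g(f)$ to that edge. The sum of the positions decreases, so this stops after polynomially many moves.

Let $J$ consist of $G[U]$ and the final image of $g$. It has $e(U)+|F_Y|\ge|F|$ edges. The initial segment of $W_f$ ending with $g(f)$ lies in $J$, so it is a route for $g(f)$. Each edge lies in at most $L+1\le2L$ of these routes. By Lemma 7, $J$ is an $\alpha/(22L)$-expander. ∎

## 5. Growing the core as an induced subgraph

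In an induced subgraph, a new vertex brings all its edges to the vertices already chosen, and these edges may overload the routes. We must therefore reject some vertices. The point of the next proof is that an overloaded vertex has acquired surplus edges, and this surplus pays for the rejections it causes.

**Proposition 8.** *Suppose that $G$ has multiplicity at most $t$, and let $R\ge t\ge 1$ be an integer. There is $T\subseteq Y$ such that $J=G[U\cup T]$ is an $(8L/\alpha+42RL)^{-1}$-expander and*
$$e(J)\ \ge\ |F|-\sum_{v\in Y}\left\lfloor\frac{\deg(v)}{R^2}\right\rfloor .$$

*Proof.* All degrees are taken in $G$. Regard each $f\in F_Y$ as a *token*. It *visits* $v\in Y$ if $v$ lies on one of its one or two paths from Lemma 6.

Initially all tokens are *active* and $T=\emptyset$. Each vertex $u$ that enters $T$ gets a counter $z(u)$, which starts at $0$ and never decreases. Call $u\in T$ *saturated* when $z(u)\ge\deg(u)/R$.

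**The procedure.** Process the vertices of $Y$ in increasing order. At the start of the step for $v$, define:

* $A_v$, the set of active tokens that visit $v$;
* $M_v\subseteq A_v$, the set of active tokens whose last end is $v$;
* $s(v)$, the number of edges joining $v$ to saturated vertices.

Also put
$$x(v)=\left\lfloor\max\left\{\frac{\deg(v)}{R^2},\frac{s(v)}R\right\}\right\rfloor,\qquad p(v)=\max\{|M_v|,1\}.$$

If $|A_v|\le x(v)$, *reject* $v$ and deactivate all tokens in $A_v$.

Otherwise add $v$ to $T$. Choose $B_v$ with
$$M_v\subseteq B_v\subseteq A_v,\qquad|B_v|=\max\{|M_v|,\,x(v)+1\},$$
and deactivate the tokens in $B_v$. Let $N_v$ be the set of edges from $v$ to the current set $U\cup T$, including the loops at $v$. We check below that $|N_v|\ge p(v)$. Give any $p(v)$ edges of $N_v$ to $v$, and treat each remaining edge of $N_v$ as follows.

1. If its other end is a vertex $u\in T\setminus\{v\}$ that was unsaturated at the start of the step, give it to $u$ and increase $z(u)$ by one.
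2. If it is a loop, or its other end was saturated at the start of the step, give it to $v$.
3. If its other end is in $U$, give it to no vertex.

**The procedure is well defined.** If a token is active at the start of the step for $v$, then every earlier vertex that it visits is in $T$, since a rejection would have deactivated it. This has two consequences when $v$ is added to $T$.

First, for each $f\in A_v$, an initial segment of one of its paths runs from $U$ to $v$ within the current set $U\cup T$. As $A_v\ne\emptyset$, we get $|N_v|\ge1$. Second, both ends of each $f\in M_v$ lie in $U\cup T$, so $M_v\subseteq N_v$. Thus $|N_v|\ge p(v)$.

From now on, $T$ and $z$ denote their final values, and $J=G[U\cup T]$.

**The number of edges.** Every token is deactivated, at the latest in the step for its last end. A rejected vertex $v$ deactivates at most $x(v)$ tokens. A vertex $v\in T$ deactivates $|B_v|\le p(v)+x(v)$ tokens. Hence
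$$|F_Y|\ \le\ \sum_{v\in T}p(v)+\sum_{v\in Y}\left\lfloor\frac{\deg(v)}{R^2}\right\rfloor+\frac1R\sum_{v\in Y}s(v). \tag{4}$$

An edge can be counted by $s(v)$ only when $v$ is its later end and its earlier end is saturated. Saturated vertices stay saturated, so
$$\sum_{v\in Y}s(v)\ \le\sum_{u\text{ saturated}}\deg(u)\ \le\ R\sum_{u\in T}z(u). \tag{5}$$

The sets $N_v$, for $v\in T$, partition the outer edges of $J$. The $p(v)$ edges first given to each $v$ are distinct from the edges counted by the counters. So $J$ has at least $\sum_{v\in T}(p(v)+z(v))$ outer edges. By (4) and (5), this is at least
$$|F_Y|-\sum_{v\in Y}\lfloor\deg(v)/R^2\rfloor.$$
Adding $e(U)\ge|F|-|F_Y|$ gives the claimed bound on $e(J)$.

**Expansion.** A vertex $u\in T$ is given at most $p(u)+s(u)+t+z(u)$ edges, where the term $t$ accounts for loops. By the choice of $B_u$,
$$p(u)\le|B_u|,\qquad s(u)\le R|B_u|,\qquad\deg(u)/R\le R|B_u|.$$
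The counter $z(u)$ increases by at most $t$ in one step, and only in steps that start with $z(u)<\deg(u)/R$. So $z(u)\le R|B_u|+t$. Since $t\le R$ and $|B_u|\ge1$, the number of edges given to $u$ is at most
$$(2R+1)|B_u|+2t\le5R|B_u|.$$

Distribute these edges among the tokens of $B_u$, at most $5R$ to each. For each $f\in B_u$, fix an initial segment of one of its paths that runs from $U$ to $u$ in $J$. The route of an edge assigned to $f$ is this segment together with the edge itself. An edge given to no vertex has an end in $U$, and is its own route.

The sets $B_u$ are disjoint, so each path from Lemma 6 is used for at most $5R$ routes. Each edge therefore lies in at most $5RL+1\le6RL$ routes. Lemma 7 completes the proof. ∎

**Proof of Theorem 4(c) and (d).** Let $G$ have multiplicity at most $t$, with $t=1$ if $G$ is simple. Put
$$\theta=\min\{\alpha,\sqrt\rho,1/t\}\ \text{ for (c)},\qquad\theta=\min\{\alpha,1/\sqrt d,1/t\}\ \text{ for (d)}.$$
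Take $R=\lceil2/\theta\rceil$, so that $t\le R\le3/\theta$. Then $8L/\alpha+42RL\le134L/\theta$, and Proposition 8 gives an induced $\theta/(134L)$-expander $J$.

In (c), inequality (3) gives $e(J)\ge|F|-3q/R^2\ge|F|-\rho q$, and (2) applies. In (d), we have $R^2>d$. Every term $\lfloor\deg(v)/R^2\rfloor$ then vanishes, and $e(J)\ge|F|$. ∎

**Running time.** The function $\Phi$ is a nonnegative multiple of the cut function plus a sum of vertex weights, so one minimum $s$–$t$ cut computation minimises it. Lemma 6 needs one maximum flow and its decomposition. The remaining steps are the explicit polynomial-time procedures above. This completes the proofs of Theorems 4 and 1.

## 6. Optimality

We use a subdivision estimate, a version of which appears in [10].

**Lemma 9.** *Let $B$ be a loopless $\kappa_0$-expander, with $0<\kappa_0\le1$. Replacing each edge by a path with between $1$ and $\ell$ edges gives an $(\ell/\kappa_0+\ell-1)^{-1}$-expander.*

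*Proof.* Let $S$ be a vertex set in the new graph, with $k$ edges leaving it. By complementing, assume that $X=S\cap V(B)$ has at most half the volume of $B$. Since $\partial_BX\le k$, we have $2e_B(X)\le(1/\kappa_0-1)k$.

Every edge inside $S$ lies on a path with both ends in $X$, or on one of the at most $k$ paths containing an edge that leaves $S$. So the volume of $S$ is at most
$$2\ell e_B(X)+2(\ell-1)k+k\le(\ell/\kappa_0+\ell-1)k.\qquad∎$$

In the examples below, the parameters are fixed and $G$ is sufficiently large. The letter $J$ denotes a subgraph with at least $\alpha'e(G)$ edges that is a $\kappa'$-expander, where $\kappa'>0$. After discarding isolated vertices, $J$ is connected. Every nonempty $S\subseteq V(J)$ of bounded volume gives
$$\kappa'\le\partial_JS/\operatorname{vol}_J(S).$$
In particular, suppose that $J$ contains a path of fixed length $M$ whose inner vertices have degree two. Then
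$$\kappa'\le2/M. \tag{6}$$
For $M\ge2$, take $S$ to be the set of inner vertices. For $M=1$, use $\kappa'\le1$.

### Proof of Theorem 2

Let $\ell$ be the largest integer with $3\ell-1\le1/\kappa$. Since $\kappa\le1/2$, we have $\ell\ge1$. Also $1/\kappa<3\ell+2\le5\ell$, so $1/\ell\le5\kappa$.

**Example 1: the bound $\kappa\alpha$.** Put $M=\lfloor\ell/\alpha\rfloor\ge\max\{\ell,\ell/(2\alpha)\}$. Obtain $H$ and $G$ from $K_N$ by replacing every edge by a path of length $\ell$ and $M$, respectively. Then $G$ is simple, $H$ is a topological minor of $G$, and $e(H)\ge\alpha e(G)$. As $K_N$ is a $\frac12$-expander, Lemma 9 shows that $H$ is a $\kappa$-expander.

If $J$ contains none of the $\binom N2$ paths in full, it contains at most one vertex of $K_N$. It then has at most $NM<\alpha'e(G)$ edges, a contradiction. So (6) gives
$$\kappa'\le4\alpha/\ell\le20\kappa\alpha .$$

This proves the claim for (a). It also proves the claims for (b) and (c) when $\rho>\alpha/10$, and for (c) when $\alpha\le\sqrt\rho$. Assume from now on that $\rho\le\alpha/10$, and that $J$ is induced.

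**A template.** A *gadget* consists of $k$ paths of length $\ell$, called *legs*, which start at a root $r$ and are otherwise disjoint. It also has $b$ extra edges among the neighbours of $r$, which we call *heads*. Put $a=k\ell$, and assume
$$b\le a/(4\rho). \tag{7}$$

Let $\delta=\alpha-\alpha'$, let $m$ be a large integer, and put $N=\lceil3\delta m/a\rceil$. Form $G$ by gluing $N$ copies of the gadget at $r$, adding $\lceil\alpha m\rceil-Na$ pendant edges at $r$, and adding $m-\lceil\alpha m\rceil-Nb$ isolated edges.

Both numbers are nonnegative for large $m$. For the first, $3\delta\le3\rho<\alpha$. For the second, $1-\alpha=(1-\rho)(1-\alpha')$, so
$$3\delta b/a\le\tfrac34(1-\alpha')<1-\alpha .$$

Thus $e(G)=m$. Let $H$ be the union of the legs and the pendant edges at $r$. It has $\lceil\alpha m\rceil$ edges. A star is a $1$-expander, so $H$ is a $\kappa$-expander by Lemma 9.

The components of $G-r$ have bounded size, so $J$ contains $r$. If $J$ had at most $a/2$ edges in every copy of the gadget, then
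$$e(J)\le\lceil\alpha m\rceil-Na/2\le\alpha m+1-\tfrac32\delta m<\alpha'm .$$
Hence $J$ has more than $a/2$ edges in some copy. Let $S$ be the set of vertices of $J$ in that copy, other than $r$. Then $\operatorname{vol}_J(S)>a/2$, and $\partial_JS$ is the number of heads in $S$.

**Example 2: the bound $\kappa\rho$ for multigraphs.** Take $k=2$, and join the two heads by $b=\lfloor\ell/(2\rho)\rfloor\ge\ell/(4\rho)$ parallel edges. Then (7) holds. Since $J$ is connected and has more than $\ell$ edges in the copy, $S$ contains both heads. As $J$ is induced,
$$\kappa'\le\frac2{2b}\le\frac{4\rho}{\ell}\le20\kappa\rho .$$

**Example 3: the bound $\kappa\sqrt\rho$ for simple graphs.** Take $k=\lfloor\ell/(2\rho)\rfloor+1$, and make the heads a clique. Then $G$ is simple, and $b=k(k-1)/2$ satisfies (7).

Suppose that $S$ contains $j$ heads. Each has degree at least $j$ in $J$, so $\operatorname{vol}_J(S)\ge j^2$. Also $\operatorname{vol}_J(S)>k\ell/2\ge\ell^2/(4\rho)$. Therefore
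$$\kappa'\le\frac j{\operatorname{vol}_J(S)}\le\frac1{\sqrt{\operatorname{vol}_J(S)}}\le\frac{2\sqrt\rho}\ell\le10\kappa\sqrt\rho .$$
This completes the proof of Theorem 2. ∎

### The dependence on the degrees

There is an absolute constant $\kappa_0\in(0,1)$ for which arbitrarily large simple cubic $\kappa_0$-expanders exist [4]. Let $B$ be a large one.

**The factor $1/\Delta$ for minors.** Let $\kappa\le\kappa_0/4$, $\alpha\le1/2$ and $\Delta\ge3$. Put
$$\ell=\lfloor\kappa_0/(2\kappa)\rfloor,\qquad D=\lfloor\Delta/3\rfloor,\qquad M=\lfloor D\ell(1-\alpha)/\alpha\rfloor\ge D\ell/(4\alpha).$$
Obtain $H$ by replacing each edge of $B$ by $D$ internally disjoint paths of length $\ell$. Replacing each edge by $D$ parallel edges preserves expansion, so $H$ is a $\kappa$-expander by Lemma 9. Its maximum degree is at most $\Delta$.

To obtain $G$, do the following once for each edge $xy$ of $B$. Detach its $D$ paths from $x$, attach them to a new vertex, and join that vertex to $x$ by a new path of length $M$. Then $G$ is simple, $H$ is a minor of $G$, and $e(H)/e(G)=D\ell/(D\ell+M)\ge\alpha$.

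A connected subgraph containing none of the new paths in full has at most one vertex of $B$, and so has bounded size. Thus (6) gives
$$\kappa'\le\frac{8\alpha}{D\ell}=O(\kappa\alpha/\Delta).$$
This matches the minor version of (a), and those of (b) and (c) when $\alpha'\le\alpha/2$. In particular, the Louf–Skerman theorem is false for minors of unbounded degree.

**The term $1/\sqrt d$ in (d).** For $d\ge4$, obtain $G$ by joining a new clique $K_d$ to $d$ vertices of $B$ by a matching. Its maximum degree is $d$. Let $H$ consist of $B$ and the matching. Then $e(H)/e(G)\to1$ as $B$ grows.

The graph $H$ is a $\kappa_0/2$-expander. Indeed, suppose that $X=S\cap V(B)$ has at most half the volume of $B$, and that $k$ matching edges leave $S$. Then
$$\operatorname{vol}_H(S)\le\operatorname{vol}_B(X)+2|X|+k\le2\operatorname{vol}_B(X)+k\le(2/\kappa_0)\,\partial_HS .$$

Now let $J$ be an induced $\kappa'$-expander with at least $e(H)=e(B)+d$ edges, and let $S=V(J)\cap V(K_d)$. At least $d$ edges of $J$ meet $S$, so $\operatorname{vol}_J(S)\ge d$. Since $\partial_JS\le|S|$, we also have
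$$\operatorname{vol}_J(S)=|S|(|S|-1)+\partial_JS\ge(\partial_JS)^2.$$
Hence $\kappa'\le\operatorname{vol}_J(S)^{-1/2}\le1/\sqrt d$. In particular, the degree bound in (d) cannot be dropped.

## References

1. D. Agassy, D. Dorfman and H. Kaplan, *Expander decomposition for non-uniform vertex measures*, arXiv:2510.23913.
2. R. Andersen and K. Lang, *An algorithm for improving graph partitions*, SODA 2008.
3. J. Böttcher, K. Pruessmann, A. Taraz and A. Würfl, *Bandwidth, expansion, treewidth, separators and universality for bounded-degree graphs*, European J. Combin. 31 (2010).
4. B. Bollobás, *The isoperimetric number of random regular graphs*, European J. Combin. 9 (1988).
5. D. Chakraborti, J. Kim, J. Kim, M. Kim and H. Liu, *Well-mixing vertices and almost expanders*, Proc. Amer. Math. Soc. 150 (2022).
6. G. Goranci, H. Räcke, T. Saranurak and Z. Tan, *The expander hierarchy and its applications to dynamic graph algorithms*, SODA 2021; arXiv:2005.02369.
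7. M. Krivelevich, *Finding and using expanders in locally sparse graphs*, SIAM J. Discrete Math. 32 (2018); arXiv:1704.00465.
8. T. Lions and B. Louf, *Large expander subgraphs in high genus triangulations*, arXiv:2602.14984.
9. B. Louf, *Large expanders in high genus unicellular maps*, arXiv:2102.11680.
10. B. Louf and F. Skerman, *Finding large expanders in graphs: from topological minors to induced subgraphs*, Electron. J. Combin. 30(1) (2023), P1.17; arXiv:2012.15722.
11. P. Peng and R. Shen, *Testing for a large induced expander: sublinear algorithms and query lower bounds*, arXiv:2611.04766.
12. T. Saranurak and D. Wang, *Expander decomposition and pruning: faster, stronger, and simpler*, SODA 2019; arXiv:1812.08958.
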